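\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{Reg}}
\newcommand{\ord}{\operatorname{ord}}
\providecommand\ldb{\llbracket}
\providecommand\rdb{\rrbracket}

\begin{document}

\title[Atomicity of regular languages]{Atomicity of regular languages and the existence of prime decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	A language containing a nonempty word is called prime if it is not the concatenation of two languages that both contain nonempty words. Every finite language with a nonempty word is a product of primes, but an infinite language need not be. In 2007, Han, Salomaa, Salomaa, Wood, and Yu proved that regular languages over a one-letter alphabet have prime decompositions, and they left open whether the same is true for all regular languages and for all context-free languages. We settle both questions. In the first part of this paper, we prove that every nonempty language accepted by a deterministic automaton with $n$ states is a product of at most $3n^2+1$ regular primes, which can be computed from the automaton. Thus, the monoid of nonempty regular languages is atomic, even though it fails the ascending chain condition on principal ideals. In the second part, we construct a context-free language over two letters with no prime decomposition, and we show that the existence of a prime decomposition is undecidable for context-free languages.
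\end{abstract}

\maketitle

%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The nonempty languages over a finite alphabet form a monoid under concatenation. The atoms of this monoid are called prime languages, and a prime decomposition of a language is a way of writing it as a finite product of primes. These notions were studied by A. Mateescu, A. Salomaa, and S. Yu in~\cite{MSY98,MSY02}. A finite language can be decomposed into primes by splitting factors for as long as possible. For an infinite language this procedure may never stop, even if the language is regular, because the monoid of nonempty regular languages does not satisfy the ascending chain condition on principal ideals (ACCP). The question of whether every regular language nevertheless has a prime decomposition was raised by Y.-S. Han, A. Salomaa, K. Salomaa, D. Wood, and S. Yu~\cite{HSSWY07} (see also~\cite{HSW06}), along with the same question for context-free languages. We prove that the answer is positive for regular languages and negative for context-free languages.
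\smallskip

The closest earlier results are those of~\cite{HSW06,HSSWY07}. These papers characterize the regular languages for which every way of splitting factors stops, and they prove that every regular language over a one-letter alphabet has a prime decomposition. They also give languages without prime decompositions, among them one whose complement is context-free and a non-regular one over a one-letter alphabet. Later, Salomaa, Salomaa, and Yu~\cite{SSY09} used length codes to obtain prime decompositions of star languages. Decompositions of regular prefix codes into prefix codes were studied by J. Czyzowicz, W. Fraczak, A. Pelc, and W. Rytter~\cite{CFPR03}. On the algorithmic side, W. Martens, M. Niewerth, and T. Schwentick~\cite{MNS10} proved that deciding whether the language of a deterministic automaton is prime is PSPACE-complete, and P. Sieder~\cite{pS19} proved that this problem is NP-hard already for finite languages. As far as we know, both existence questions have remained open. They can also be read as questions about power monoids, whose arithmetic is surveyed in~\cite{sT26}. (The prime languages of~\cite{KM15}, defined in terms of intersections, are a different notion.)
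\smallskip

Our approach comes from commutative ring theory, where atomicity in the absence of the ACCP has been investigated since the work of A. Grams~\cite{aG74}. To construct an atomic monoid algebra without the ACCP, F. Gotti and B. Li~\cite[Section~4]{GL23} attach an order to each element and treat the elements of small order directly. For an element of larger order, they do not refine an arbitrary factorization. Instead, they extract a divisor taken from a non-stabilizing chain of principal ideals. This divisor is a product of two atoms for an independent reason, and removing it lowers the order. We follow the same strategy in a monoid that is not cancellative and, in general, not commutative. Here the extracted divisors are submonoids of the free monoid, and the order counts the sets of states at which a language can still be cut.
\smallskip

In Section~\ref{sec:prelim}, we fix our terminology. In Section~\ref{sec:submonoids}, we show that every nontrivial submonoid of a free monoid is a product of two primes. In Section~\ref{sec:regular}, we prove our main result, Theorem~\ref{thm:regular}: a nonempty language accepted by a deterministic automaton with $n$ states is, effectively, a product of at most $3n^2+1$ regular primes. As a consequence, the set of lengths of a regular language is either finite or cofinite.
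\smallskip

In Section~\ref{sec:context-free}, we turn to context-free languages. We construct in Theorem~\ref{thm:context-free} a one-counter language over two letters that has no prime decomposition. Then we deduce that no algorithm can tell whether a context-free grammar generates a language having a prime decomposition.

\bigskip
%%%%%%%%%%%
\section{Preliminary}
\label{sec:prelim}

\subsection{General Notation}

We write $\zz$ for the integers, $\nn$ for the positive integers, and $\nn_0$ for $\nn \cup \{0\}$. If $i,j \in \zz$, then $\ldb i,j \rdb$ stands for the set of integers $k$ with $i \le k \le j$. The exponent of~$2$ in a nonzero integer $m$ is denoted by $v_2(m)$.

\subsection{Languages and Automata}

Throughout the paper, $\Sigma$ is a finite nonempty alphabet and $\Sigma^*$ is the free monoid on $\Sigma$, whose identity is the empty word $\eps$. The length of a word $w$ is denoted by $|w|$, and the number of occurrences of a letter $a$ in $w$ by $|w|_a$. A \emph{language} is a subset of $\Sigma^*$. For languages $A$ and $B$, we set
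\[
	AB := \{uv \mid u \in A \text{ and } v \in B\} \quad \text{ and } \quad A^\bullet := A \setminus \{\eps\},
\]
and we let $A^*$ be the submonoid generated by $A$. We often identify a word with the corresponding singleton. A language $A$ is \emph{nontrivial} if $A^\bullet$ is nonempty.
\smallskip

By an \emph{automaton} we mean a complete deterministic finite automaton, that is, a finite set $Q$ of states with a right action $(q,w) \mapsto q \cdot w$ of $\Sigma^*$, an initial state $q_0$, and a set $F \subseteq Q$ of final states. It \emph{accepts} the language $\{w \in \Sigma^* \mid q_0 \cdot w \in F\}$, and the languages obtained in this way are called \emph{regular}. Regular languages are effectively closed under products and Boolean operations, and their equality is decidable. A language is \emph{context-free} if it is accepted by a nondeterministic pushdown machine, and it is a \emph{one-counter} language if this machine can be chosen with a single stack symbol besides the bottom marker. Each of these two classes is effectively closed under unions, products, homomorphic images, and intersections with regular languages. We refer to~\cite{jB79,HU79} for these facts.

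\subsection{Factorizations}

A nontrivial language is \emph{prime} if it is not the product of two nontrivial languages. The factors in this definition are arbitrary languages. Since they can only involve letters that occur in their product, being prime does not depend on the ambient alphabet. A \emph{prime decomposition} of a language $L$ is an equality $L = P_1 \cdots P_k$, where $k \in \nn_0$ and $P_1, \dots, P_k$ are primes; the empty product is $\{\eps\}$. The set of all $k$ for which such an equality exists is the \emph{set of lengths} of $L$, denoted by $\mathsf{L}(L)$.
\smallskip

We let $\reg(\Sigma)$ be the monoid of nonempty regular languages over $\Sigma$. Its only unit is $\{\eps\}$. An \emph{atom} of a monoid $M$ is a nonunit that is not a product of two nonunits, and $M$ is \emph{atomic} if each nonunit is a product of atoms. We say that $M$ satisfies the \emph{ACCP} if it has no infinite strictly ascending chain of ideals of the form $MxM$.
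\smallskip

If a product of languages contains $\eps$, then so does each factor. This gives the following observation, which we use repeatedly:
\begin{equation} \label{eq:factors are subsets}
	\text{if } \eps \in L = A_1 \cdots A_k, \text{ then } \eps \in A_i \cdots A_j \subseteq L \text{ whenever } 1 \le i \le j \le k.
\end{equation}

\bigskip
%%%%%%%%%%%
\section{Submonoids of Free Monoids}
\label{sec:submonoids}

The goal of this section is to factor the divisors that will be extracted in Section~\ref{sec:regular}. We begin with a test for primality.

\begin{lemma} \label{lem:primality test}
	Let $P$ be a nontrivial language containing $\eps$, and let $g$ be a shortest word in $P^\bullet$. If $gu \notin P$ and $ug \notin P$ for every $u \in P^\bullet$, then $P$ is prime.
\end{lemma}

\begin{proof}
	Suppose that $P = AB$ for nontrivial languages $A$ and $B$. Both are subsets of $P$ by~\eqref{eq:factors are subsets}. Write $g = g_1 g_2$ with $g_1 \in A$ and $g_2 \in B$. The minimality of $|g|$ forces one of $g_1$ and $g_2$ to be empty, and so $g \in A$ or $g \in B$. In the first case $gu \in P$ for any $u \in B^\bullet$, and in the second case $ug \in P$ for any $u \in A^\bullet$. Either conclusion contradicts the hypothesis.
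\end{proof}

The idea of factoring a star language $K^*$ according to the parity of the number of factors from~$K$ appears in~\cite{HSSWY07,SSY09}. For an arbitrary set of generators, that number is not well defined. We use a parity that depends only on the length of a word, so no hypothesis on the generators is needed.

\begin{prop} \label{prop:submonoids}
	Every nontrivial submonoid $H$ of $\Sigma^*$ is a product of two primes. If $H$ is regular, then both primes can be chosen regular, and they can be computed from an automaton accepting $H$.
\end{prop}

\begin{proof}
	Let $g$ be a shortest word in $H^\bullet$, and let $O$ be the set of all $w \in H$ such that $\lfloor |w|/|g| \rfloor$ is odd. Then $g \in O$ and $\eps \notin O$. Also, multiplication by $g$ on either side maps $O$ into $H \setminus O$ and maps $H \setminus O$ into $O$. Set
	\[
		P_1 := \{\eps\} \cup O \quad \text{ and } \quad P_2 := \{g\} \cup \big( H \setminus (O \cup Og) \big).
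	\]
	Both languages are subsets of $H$ containing $\eps$ and $g$. Hence $P_1 P_2$ is contained in $H$, and it contains each of the sets $O$, $Og$, and $H \setminus (O \cup Og)$. Thus, $H = P_1 P_2$.

	Let us check the hypothesis of Lemma~\ref{lem:primality test} for each factor. If $u \in P_1^\bullet = O$, then $gu$ and $ug$ are nonempty words outside $O$, so they are not in $P_1$. If $u \in P_2^\bullet \setminus \{g\}$, then $u \in H \setminus O$, so $gu$ and $ug$ belong to $O \setminus \{g\}$, which is disjoint from $P_2$. Finally, $g^2 \notin P_2$ because $g^2 \in Og$ and $g^2 \neq g$. Therefore $P_1$ and $P_2$ are prime.

	The last statement holds because $O$ is the set of words of $H$ whose lengths lie in certain residue classes modulo $2|g|$.
\end{proof}

The next example shows that submonoids already witness the failure of the ACCP.

\begin{example} \label{ex:no ACCP}
	Take $a \in \Sigma$, and set $L_k := (a^{2^k})^*$ for every $k \in \nn_0$. Then $L_k = \{\eps, a^{2^k}\} L_{k+1}$. On the other hand, $L_k \not\subseteq L_{k+1}$, so by~\eqref{eq:factors are subsets} there are no languages $A$ and $B$ with $L_{k+1} = A L_k B$. Hence the languages $L_k$ generate a strictly ascending chain of principal ideals of $\reg(\Sigma)$. Still, each $L_k$ is a product of two primes. For instance, Proposition~\ref{prop:submonoids} gives the known decomposition $a^* = \big( \{\eps\} \cup a(a^2)^* \big) \{\eps, a\}$.
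\end{example}

\bigskip
%%%%%%%%%%%
\section{Prime Decompositions of Regular Languages}
\label{sec:regular}

In this section, we prove that every nonempty regular language has a prime decomposition. Fix a nonempty language $L$ accepted by an automaton with set of states $Q$, initial state $q_0$, and set of final states $F$. Set $n := |Q|$, and let $\ell$ be the length of a shortest word in $L$. The run on such a word repeats no state, and so $\ell \le n-1$.

Let $\cq$ be the set of nonempty subsets of $Q$. For $p \in \cq$ and a nonempty language $A$, the set $p \cdot A := \{q \cdot w \mid q \in p \text{ and } w \in A\}$ belongs to $\cq$. For $p,r \in \cq$, we define
\[
	E(p,r) := \{w \in \Sigma^* \mid p \cdot w \subseteq r\} \quad \text{ and } \quad H_p := E(p,p).
\]
In particular, $L = E(\{q_0\}, F)$. Describing factors by sets of states goes back to J. H. Conway~\cite{jC71} and to Mateescu, Salomaa, and Yu~\cite{MSY98}. The following lemma collects the known facts that we need.

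\begin{lemma} \label{lem:basic}
	The following statements hold for all $p,r,s \in \cq$.
	\begin{enumerate}
		\item The language $E(p,r)$ is regular, and it contains $\eps$ if and only if $p \subseteq r$.
		\smallskip

		\item $E(p,s) E(s,r) \subseteq E(p,r)$. In particular, $H_s$ is a regular submonoid of $\Sigma^*$.
		\smallskip

		\item If $A$ and $B$ are nonempty and $AB \subseteq E(p,r)$, then $A \subseteq E(p, p \cdot A)$ and $B \subseteq E(p \cdot A, r)$.
		\smallskip

		\item $L$ is a product of two nontrivial languages if and only if there exists $t \in \cq$ such that $L = E(\{q_0\},t) E(t,F)$ and both of these factors are nontrivial.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The language $E(p,r)$ is the intersection of the regular languages $\{w \mid q \cdot w \in r\}$ for $q \in p$. The rest of (1) and (2) is immediate, and (3) follows from $(p \cdot A) \cdot B = p \cdot (AB) \subseteq r$. For (4), suppose that $L = AB$ with $A$ and $B$ nontrivial, and set $t := \{q_0\} \cdot A$. By (3), the languages $E(\{q_0\},t)$ and $E(t,F)$ contain $A$ and $B$, respectively, and by (2) their product is contained in $L$. The converse is clear.
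\end{proof}

Part~(4) decides whether a regular language is prime, and it produces a nontrivial factorization into regular languages when there is one. However, each factor comes with a new automaton, and nothing need decrease when the procedure is repeated. For this reason, we record all cuts in the fixed automaton of $L$. For $T \subseteq \cq$ and $p,r \in \cq$, consider the regular language
\[
	Z_T(p,r) := E(p,r) \setminus \bigcup_{t \in T} E(p,t)^\bullet E(t,r)^\bullet.
\]
It consists of the words of $E(p,r)$ that cannot be cut into two nonempty pieces at a member of $T$. We call $\ord T := |\cq \setminus T|$ the \emph{order} of $T$. The next lemma says that extracting a submonoid lowers the order.

\begin{lemma} \label{lem:extraction}
	Take $T \subseteq \cq$ and $p,r \in \cq$. If $Z_T(p,r)$ is a product of two nontrivial languages, then there exists $s \in \cq \setminus T$ such that
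	\begin{equation} \label{eq:extraction}
		Z_T(p,r) \subseteq Z_{T \cup \{s\}}(p,s) \, H_s \, Z_{T \cup \{s\}}(s,r).
	\end{equation}
\end{lemma}

\begin{proof}
	Write $Z_T(p,r) = AB$ with $A$ and $B$ nontrivial, and set $s := p \cdot A$. By Lemma~\ref{lem:basic}(3), $A \subseteq E(p,s)$ and $B \subseteq E(s,r)$. The nonempty set $A^\bullet B^\bullet$ is then contained in both $Z_T(p,r)$ and $E(p,s)^\bullet E(s,r)^\bullet$, which shows that $s \notin T$.

	Now take $w \in Z_T(p,r)$. Since $w \in AB$ and $\eps \in H_s$, we can write
	\[
		w = xhy, \quad \text{ where } x \in E(p,s), \ h \in H_s, \text{ and } y \in E(s,r).
	\]
	Among all such expressions of $w$, choose one with $|h|$ maximum.

	Suppose that $x \notin Z_{T \cup \{s\}}(p,s)$. Then $x = x_1 x_2$ with $x_1 \in E(p,t)^\bullet$ and $x_2 \in E(t,s)^\bullet$ for some $t \in T \cup \{s\}$. If $t = s$, then the expression $w = x_1 (x_2 h) y$ contradicts the maximality of $|h|$. If $t \in T$, then $w = x_1 (x_2 h y) \in E(p,t)^\bullet E(t,r)^\bullet$, which contradicts that $w \in Z_T(p,r)$. Hence $x \in Z_{T \cup \{s\}}(p,s)$.

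	Similarly, suppose that $y = y_1 y_2$ with $y_1 \in E(s,t)^\bullet$ and $y_2 \in E(t,r)^\bullet$ for some $t \in T \cup \{s\}$. If $t = s$, then $w = x (h y_1) y_2$ contradicts the maximality of $|h|$, while if $t \in T$, then $w = (x h y_1) y_2$ contradicts that $w \in Z_T(p,r)$. Hence $y \in Z_{T \cup \{s\}}(s,r)$, and~\eqref{eq:extraction} follows.
\end{proof}

We do not claim that equality holds in~\eqref{eq:extraction}. It will be enough that the right-hand side stays inside $E(p,r)$. One more lemma is needed to control the number of factors.

\begin{lemma} \label{lem:distinct sets}
	Let $s_1, \dots, s_m$ be pairwise distinct members of $\cq$, and take $w_i \in E(s_i, s_{i+1})$ for every $i \in \ldb 1, m-1 \rdb$. If $|w_1 \cdots w_{m-1}| \le \ell$, then $m \le n(\ell + 1)$.
\end{lemma}

\begin{proof}
	At most $\ell$ of the words $w_i$ are nonempty, and $s_i \subsetneq s_{i+1}$ whenever $w_i = \eps$. Hence the sequence $s_1, \dots, s_m$ splits into at most $\ell + 1$ strictly increasing chains of nonempty subsets of~$Q$. Each of these chains has at most $n$ terms.
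\end{proof}

We can now prove our main result.

\begin{theorem} \label{thm:regular}
	Let $L$ be a nonempty language accepted by an automaton with $n$ states, and let~$\ell$ be the length of a shortest word in $L$. Then $L$ is a product of at most $3n(\ell+1) + 1 \le 3n^2 + 1$ regular primes. Moreover, such a decomposition can be computed from the automaton.
\end{theorem}

\begin{proof}
	For $p,r \in \cq$, a \emph{standard product} from $p$ to $r$ is a product
	\begin{equation} \label{eq:standard product}
		P_0 H_{s_1} P_1 H_{s_2} \cdots H_{s_m} P_m,
	\end{equation}
	where $m \in \nn_0$ and $s_1, \dots, s_m \in \cq$, and where, after setting $s_0 := p$ and $s_{m+1} := r$, each $P_i$ is a subset of $E(s_i, s_{i+1})$ that is either $\{\eps\}$ or a regular prime. By Lemma~\ref{lem:basic}(2), every standard product from $p$ to $r$ is contained in $E(p,r)$.
	\medskip

	\noindent {\it Claim 1:} For all $T \subseteq \cq$ and $p,r \in \cq$, if $Z_T(p,r)$ is nonempty, then it is contained in a standard product from $p$ to $r$.
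	\smallskip

	\noindent {\it Proof of Claim 1:} We use induction on $\ord T$, for all $p$ and $r$ simultaneously. If $Z_T(p,r)$ is $\{\eps\}$ or a prime, then it is itself a standard product with $m = 0$. By Lemma~\ref{lem:extraction}, this is always the case when $\ord T = 0$. In the remaining case, the same lemma provides $s \in \cq \setminus T$ satisfying~\eqref{eq:extraction}. The languages $Z_{T \cup \{s\}}(p,s)$ and $Z_{T \cup \{s\}}(s,r)$ are then nonempty, and $\ord (T \cup \{s\}) < \ord T$. By the induction hypothesis, they are contained in a standard product $W_1$ from $p$ to $s$ and a standard product $W_2$ from $s$ to $r$, respectively. Then $W_1 H_s W_2$ is a standard product from $p$ to $r$ containing $Z_T(p,r)$.
	\medskip

	\noindent {\it Claim 2:} $L$ equals a standard product~\eqref{eq:standard product} from $\{q_0\}$ to $F$ with $m \le n(\ell+1)$.
	\smallskip

	\noindent {\it Proof of Claim 2:} Since $L = Z_\emptyset(\{q_0\},F)$, Claim~1 gives a standard product from $\{q_0\}$ to $F$ that contains $L$. Any such product is also contained in $E(\{q_0\},F) = L$, and so it equals $L$. Suppose that $s_i = s_j$ for some $i,j \in \ldb 1,m \rdb$ with $i < j$. Then
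	\[
		H_{s_i} P_i \cdots P_{j-1} H_{s_j} \subseteq E(s_i, s_j) = H_{s_i}.
	\]
	After replacing this part of the product by $H_{s_i}$, we obtain a shorter standard product from $\{q_0\}$ to~$F$ that still contains $L$ and, therefore, still equals $L$. Repeating this step, we can assume that $s_1, \dots, s_m$ are pairwise distinct. A shortest word of $L$ can be written as $w_0 h_1 w_1 \cdots h_m w_m$ with $w_i \in P_i$ and $h_i \in H_{s_i}$ for all $i$. Thus, $m \le n(\ell+1)$ by Lemma~\ref{lem:distinct sets}.
	\medskip

	By Proposition~\ref{prop:submonoids}, each $H_{s_i}$ in the product given by Claim~2 is either $\{\eps\}$ or a product of two regular primes. After deleting the factors equal to $\{\eps\}$, we have written $L$ as a product of at most $(m+1) + 2m \le 3n(\ell+1) + 1$ regular primes.

	Finally, all the steps are effective. An automaton for $Z_T(p,r)$ can be computed from its definition. Lemma~\ref{lem:basic}(4), applied to that automaton, decides whether $Z_T(p,r) = AB$ for some nontrivial $A$ and~$B$, and if so it provides regular $A$ and $B$. The set $s = p \cdot A$ used in Lemma~\ref{lem:extraction} is then computable. Hence the proof of Claim~1 is a terminating recursive algorithm. The shortening in Claim~2 and the factorization in Proposition~\ref{prop:submonoids} are explicit.
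\end{proof}

Every regular prime is an atom of $\reg(\Sigma)$, so Theorem~\ref{thm:regular} and Example~\ref{ex:no ACCP} yield the following corollary.

\begin{cor}
	The monoid $\reg(\Sigma)$ is atomic, and it fails the ACCP.
\end{cor}

We also obtain a dichotomy for sets of lengths. It complements the characterization, given in~\cite{HSW06,HSSWY07}, of the regular languages whose factorizations cannot be refined indefinitely.

\begin{cor} \label{cor:lengths}
	With $L$, $n$, and $\ell$ as in Theorem~\ref{thm:regular}, either $\max \mathsf{L}(L) < n(\ell+1)$ or $\mathsf{L}(L)$ contains all sufficiently large integers.
\end{cor}

\begin{proof}
	Suppose that $L = P_1 \cdots P_k$ is a prime decomposition with $k \ge n(\ell+1)$. Set $s_0 := \{q_0\}$ and $s_i := s_{i-1} \cdot P_i$ for every $i \in \ldb 1,k \rdb$, so that $P_i \subseteq E(s_{i-1},s_i)$. After factoring a shortest word of~$L$ along this decomposition, we see from Lemma~\ref{lem:distinct sets} that $s_i = s_j$ for some $i < j$. Call this set $s$, and take a nonempty word $g \in P_{i+1} \cdots P_j \subseteq H_s$. For every $e \in \nn_0$, Lemma~\ref{lem:basic} gives
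	\[
		L \subseteq E(\{q_0\},s) E(s,F) \subseteq E(\{q_0\},s) \, \{\eps,g\}^e \, E(s,F) \subseteq L.
	\]
	The language $\{\eps,g\}$ is prime by Lemma~\ref{lem:primality test}, while $E(\{q_0\},s)$ and $E(s,F)$ have prime decompositions by Theorem~\ref{thm:regular}. Since $e$ is arbitrary, $\mathsf{L}(L)$ contains all sufficiently large integers.
\end{proof}

When $\eps \in L$, the bound in Theorem~\ref{thm:regular} is $3n+1$. The following example shows that, as a bound independent of the alphabet, this is optimal up to a constant factor.

\begin{example}
	Let $a_1, \dots, a_k$ be distinct letters, and set $L := \{\eps, a_1\} \cdots \{\eps, a_k\}$. This language is accepted by an automaton with $k+2$ states. Let $L = P_1 \cdots P_m$ be a prime decomposition, and let $\Sigma_j$ be the set of letters occurring in words of $P_j$. No word of $L$ repeats a letter, so $\Sigma_1, \dots, \Sigma_m$ form a partition of $\{a_1, \dots, a_k\}$. This, together with~\eqref{eq:factors are subsets}, implies that $P_j = L \cap \Sigma_j^*$, which is the product of the languages $\{\eps, a_i\}$ with $a_i \in \Sigma_j$ in increasing order of $i$. As $P_j$ is prime, $|\Sigma_j| = 1$. Hence $\mathsf{L}(L) = \{k\}$.
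\end{example}

\bigskip
%%%%%%%%%%%
\section{Context-Free Languages without Prime Decompositions}
\label{sec:context-free}

Our last goal is to show that prime decompositions need not exist for context-free languages, even when arbitrary primes are allowed. Like the example with context-free complement in~\cite{HSW06}, our language is an infinite product, and we must rule out all the other ways of factoring it. We index the factors by the $2$-adic valuation of a counter. A pushdown machine never has to compute this valuation: it only checks that the counter is nonzero and that the input avoids a set of exceptional words.

Let $\Delta$ be a finite alphabet containing the letters $a$, $b$, and $c$, and let $\#$ be a letter outside $\Delta$. A \emph{block} is a word in $\Delta^* \#$. The \emph{weight} of a word $w$ is $d(w) := |w|_a - |w|_b$. Weights add under concatenation, and every integer is the weight of a block. Set
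\[
	D := \{w \in (\Delta^* \#)^* \mid d(w) \neq 0\}.
\]
We say that a language $C$ is \emph{admissible} if each of its words is a product of two blocks and
\begin{equation} \label{eq:admissible}
	\big\{ (d(x), d(y)) \mid x,y \text{ are blocks and } xy \in C \big\} = \big\{ (m,m') \in \nn^2 \mid v_2(m) \ge v_2(m') \big\}.
\end{equation}

\begin{prop} \label{prop:no prime decomposition}
	If $C$ is admissible, then $L := \{\eps\} \cup (D \setminus C)$ cannot be written as $AP$ for a language~$A$ and a prime $P$. In particular, $L$ has no prime decomposition.
\end{prop}

\begin{proof}
	Each word of $C$ contains the letter $\#$ exactly twice, so $L$ contains all the blocks of nonzero weight. For each $k \in \nn_0$, set
	\[
		U_k := \{\eps\} \cup \{w \in L^\bullet \mid v_2(d(w)) = k\} \quad \text{ and } \quad V_k := \{\eps\} \cup \{w \in L^\bullet \mid v_2(d(w)) \ge k\}.
	\]
	Both languages are nontrivial because they contain $a^{2^k} \#$.
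	\medskip

	\noindent {\it Claim 1:} $V_k = U_k V_{k+1}$ for every $k \in \nn_0$.
	\smallskip

	\noindent {\it Proof of Claim 1:} We have $V_k = U_k \cup V_{k+1} \subseteq U_k V_{k+1}$. For the other inclusion, it is enough to show that $uv \in V_k$ for all $u \in U_k^\bullet$ and $v \in V_{k+1}^\bullet$. The integer $d(uv) = d(u) + d(v)$ is an odd multiple of $2^k$, and so $uv \in D$. If $uv$ belonged to $C$, then $u$ and $v$ would be its two blocks, and the inequality $v_2(d(u)) < v_2(d(v))$ would contradict~\eqref{eq:admissible}. Hence $uv \in V_k$.
	\medskip

	\noindent {\it Claim 2:} If $L = AB$ and $B$ is nontrivial, then $B = V_k$ for some $k \in \nn_0$.
	\smallskip

	\noindent {\it Proof of Claim 2:} By~\eqref{eq:factors are subsets}, both $A$ and $B$ are subsets of $L$ containing $\eps$. Set $X := d(A^\bullet)$ and $Y := d(B^\bullet)$. A block is not a product of two nonempty words of $L$, so every block of nonzero weight belongs to $A \cup B$. Therefore $X \cup Y = \zz \setminus \{0\}$. In addition, $X \cap (-Y)$ is empty because no word of $L^\bullet$ has weight zero. Thus, if $m \in X$, then $-m \notin Y$, whence $-m \in X$, and this in turn gives $m \notin Y$. We conclude that $X$ and $Y$ are disjoint, that $X = -X$, and that $Y = -Y$. In particular, every block with weight in $X$ belongs to $A$, and every block with weight in $Y$ belongs to $B$.

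	Next we show that $v_2(m) < v_2(m')$ for all $m \in X$ and $m' \in Y$. As both sets are symmetric, we can assume that $m$ and $m'$ are positive. If $v_2(m) \ge v_2(m')$, then~\eqref{eq:admissible} provides blocks $x$ and $y$ of weights $m$ and $m'$ such that $xy \in C$. However, $x \in A$ and $y \in B$, so $xy \in L$, a contradiction.

	Since $B$ is nontrivial, we can set $k := \min \{v_2(m') \mid m' \in Y\}$. Then $B \subseteq V_k$, and no element of~$X$ is divisible by $2^k$. Now take $w \in V_k$, and write $w = uv$ with $u \in A$ and $v \in B$. Because $2^k$ divides $d(w) - d(v) = d(u)$, the word $u$ is empty, and so $w \in B$. Hence $B = V_k$.
	\medskip

	If $L = AP$ for a prime $P$, then $P = V_k$ for some $k$ by Claim~2, whereas $V_k$ is not prime by Claim~1. This proves the first statement, and the second follows because $L$ is nontrivial.
\end{proof}

It remains to find an admissible set whose removal from $D$ leaves a context-free language. For this we use the classical observation that a single counter can detect two runs of different lengths.

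\begin{theorem} \label{thm:context-free}
	There is a nontrivial one-counter language over a two-letter alphabet that has no prime decomposition. In particular, not every nontrivial context-free language has a prime decomposition.
\end{theorem}

\begin{proof}
	Take $\Delta = \{a,b,c\}$, and set
	\[
		C_0 := \big\{ (a^i c)^j \# (a^i c)^k \# \ \big| \ i,j,k \in \nn \text{ and } k \text{ is odd} \big\}.
	\]
	The two blocks of such a word have weights $ij$ and $ik$, and $v_2(ij) \ge v_2(i) = v_2(ik)$. Conversely, if $m,m' \in \nn$ satisfy $v_2(m) \ge v_2(m')$, then the pair of weights $(m,m')$ is obtained by taking $i = 2^{v_2(m')}$, $j = m/i$, and $k = m'/i$. Hence $C_0$ is admissible, and $L := \{\eps\} \cup (D \setminus C_0)$ has no prime decomposition by Proposition~\ref{prop:no prime decomposition}.

	To see that $L$ is a one-counter language, set $G := \{a^i c \mid i \in \nn\}$, and consider the regular language $R := G G^* \# \, G (GG)^* \#$. Since $C_0 \subseteq R \subseteq D$,
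	\[
		L = \{\eps\} \cup (D \setminus R) \cup (R \setminus C_0).
	\]
	A one-counter machine accepts $D$ by keeping the absolute value of the current weight in its counter and the sign in its finite control. Therefore $D \setminus R$ is a one-counter language. A word of $R$ lies outside $C_0$ if and only if it has two maximal runs of the letter $a$ with different lengths. A one-counter machine can guess these two runs, count the first, and compare it with the second. Hence $R \setminus C_0$ is a one-counter language, and so is $L$.

	Finally, let $\varphi \colon \{a,b,c,\#\}^* \to \{0,1\}^*$ be a homomorphism sending the four letters to the four words of length two. Then $\varphi$ is injective, and $\varphi(L)$ is a one-counter language containing $\eps$. Suppose that $\varphi(L) = P_1 \cdots P_k$ is a prime decomposition. By~\eqref{eq:factors are subsets}, each $P_i$ equals $\varphi(P'_i)$ for some $P'_i \subseteq L$, and $L = P'_1 \cdots P'_k$ by injectivity. Each $P'_i$ is prime because $\varphi$ maps a product of two nontrivial languages to a product of two nontrivial languages. This is a contradiction, so $\varphi(L)$ has no prime decomposition.
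\end{proof}

Two letters are necessary, because context-free languages over one letter are regular. A variation of the construction gives our final result.

\begin{cor} \label{cor:undecidable}
	It is undecidable whether the language generated by a given context-free grammar has a prime decomposition.
\end{cor}

\begin{proof}
	Take $\Delta = \{a,b,c,0,1\}$, and let $C_0$ and $R$ be as in the proof of Theorem~\ref{thm:context-free}. For a context-free language $K \subseteq \{0,1\}^*$, set
	\[
		C_K := (\{0,1\}^* \setminus K) \, C_0 \quad \text{ and } \quad L_K := \{\eps\} \cup (D \setminus C_K).
	\]
	The language $\{0,1\}^* R$ is contained in $D$, and each of its words splits uniquely into a word of $\{0,1\}^*$ followed by a word of $R$. Therefore
	\[
		L_K = \{\eps\} \cup \big( D \setminus (\{0,1\}^* R) \big) \cup \{0,1\}^* (R \setminus C_0) \cup KR,
	\]
	and so a context-free grammar for $L_K$ can be computed from one for $K$. It is undecidable whether a context-free grammar generates $\{0,1\}^*$ (see~\cite[Chapter~8]{HU79}). Thus, it suffices to show that $L_K$ has a prime decomposition if and only if $K = \{0,1\}^*$.

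	If $K \neq \{0,1\}^*$, then $C_K$ is admissible because the letters $0$ and $1$ have weight zero. In this case, $L_K$ has no prime decomposition by Proposition~\ref{prop:no prime decomposition}.

	Suppose now that $K = \{0,1\}^*$, so that $L_K = \{\eps\} \cup D$. Partition $\zz \setminus \{0\}$ into the symmetric sets
	\[
		X := \{\pm 1\} \cup \{\pm 4, \pm 6, \pm 8, \dots\} \quad \text{ and } \quad Y := \{\pm 2\} \cup \{\pm 3, \pm 5, \pm 7, \dots\},
	\]
	and set $A := \{\eps\} \cup \{w \in D \mid d(w) \in X\}$ and $B := \{\eps\} \cup \{w \in D \mid d(w) \in Y\}$. Since $A \cup B = L_K$ and $0 \notin X + Y$, we see that $L_K = AB$. The word $a\#$ has weight $1$ and is a shortest word in $A^\bullet$, and the sets $X$ and $1 + X$ are disjoint. Hence $A$ is prime by Lemma~\ref{lem:primality test}. Suppose that $B = B_1 B_2 B_3 B_4$ with nontrivial factors, and take $u_i \in B_i^\bullet$ for every $i \in \ldb 1,4 \rdb$. Two of the five integers $d(u_1 \cdots u_i)$ with $i \in \ldb 0,4 \rdb$ are congruent modulo $4$. Thus, $4$ divides $d(u_{i+1} \cdots u_j)$ for some $i < j$. This is impossible, because $u_{i+1} \cdots u_j \in B^\bullet$ by~\eqref{eq:factors are subsets} and $Y$ contains no multiple of $4$. Therefore every factorization of $B$ into nontrivial languages has at most three factors, and a longest one is a prime decomposition. Hence $L_K = AB$ has a prime decomposition.
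\end{proof}

The machine in the proof of Theorem~\ref{thm:context-free} has to guess which runs to compare. We do not know whether every nonempty deterministic context-free language has a prime decomposition.

\bigskip
%%%%%%%%%%%
\end{document}
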